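\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Tom}{T^{omin}}
\newcommand{\OF}{\mathrm{OF}}
\newcommand{\DCTC}{\mathrm{DCTC}}
\newcommand{\wck}{\omega_1^{\mathrm{CK}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
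\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The theory of o-minimality is $\Pi^1_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the common theory of o-minimal structures, in any computable language with a binary function symbol, is $\Pi^1_1$-complete. The same holds for o-minimal expansions of the real field by one binary function, already for existential sentences. Both results follow from a representation theorem: the $\Sigma^1_1$ subsets of $[0,1]$ are exactly the sets of values $F(0,0)$, where $F$ ranges over the o-minimal real models of a universal sentence. We deduce that pseudo-o-minimality has no arithmetical, or even $\Sigma^1_1$, axiomatization, even if every sentence true in all expansions of the real field is granted for free. In particular, there is a locally o-minimal ultraproduct of expansions of the real field which is not pseudo-o-minimal. A single infinitary rule does axiomatize pseudo-o-minimality, and it has to be iterated exactly $\wck$ times.
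\end{abstract}

\maketitle

\section{Introduction}

The finiteness which is built into o-minimality has first-order consequences that are hard to recognize. Here is a simple instance.

\begin{example}\label{ex}
Add a unary predicate $U$ to the language of ordered rings, and let $p\in\bZ[x_1,\dots,x_n]$. Let $\tau_p$ say the following: the universe is an ordered field, the elements of $U$ are non-negative and at distance at least $1$ from each other, $x-1\in U$ for every non-zero $x\in U$, and $p$ has a zero in $U^n$. In an o-minimal model of $\tau_p$ the set $U$ is finite, so it is an initial segment of $\bN$. Hence $\tau_p$ has an o-minimal model if and only if $p$ has a zero in $\bN^n$.
\end{example}

The first-order consequences of o-minimality were studied systematically by Schoutens \cite{Sch}, from whom we take the next two definitions. All our structures expand a dense linear order without endpoints, and ``definable'' allows parameters.

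\begin{definition}
For a language $\cL$ containing $<$, the theory $\Tom_{\cL}$ consists of the sentences which hold in all o-minimal $\cL$-structures. Its models are called \emph{pseudo-o-minimal}.
\end{definition}

Up to elementary equivalence, these models are the ultraproducts of o-minimal structures.

\begin{definition}
A structure is \emph{definably complete} if each non-empty bounded definable subset of the line has a supremum. It is \emph{type complete} if the characteristic function of each definable subset of the line is constant immediately to the left and immediately to the right of every point, and near $\pm\infty$. We write $\DCTC$ for these two schemes together with the axioms of dense linear orders without endpoints.
\end{definition}

For expansions of ordered fields, type completeness is the same as local o-minimality. Much of o-minimal geometry can be developed from $\DCTC$; see \cite{Sch,For13}. Schoutens raised the problem of axiomatizing $\Tom_{\cL}$. He asked whether $\DCTC$ suffices, possibly together with the \emph{pigeonhole principle}, which says that definable injections of a closed, bounded, discrete definable set into itself are surjective. Two negative results are known.

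\begin{fact}[Rennet \cite{Ren}]
If $\cL$ properly extends the language of ordered fields by predicate or function symbols, then $\Tom_{\cL}$ has no recursive axiomatization.
\end{fact}

\begin{fact}[Meir \cite{Meir}]
There is a model of $\DCTC$ in which the pigeonhole principle fails, although it has the same order and the same definable subsets of the line as a pseudo-o-minimal structure.
\end{fact}

Sinclair \cite{Sin} extended Rennet's argument to other notions of minimality. In all of these results, as in Example \ref{ex}, the obstruction is a discrete set carrying a structure which no finite set can carry. The truths of finite combinatorics form a $\Pi^0_1$ set, and no such obstruction arises in an ultraproduct of expansions of the real field. So two forms of Schoutens' problem are left untouched.

\begin{question}\label{q1}
What is the complexity of $\Tom_{\cL}$? Does it have an arithmetical axiomatization, for instance $\DCTC$ together with the truths of finite combinatorics?
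\end{question}

\begin{question}\label{q2}
If an ultraproduct of expansions of the real field satisfies $\DCTC$, must it be pseudo-o-minimal?
\end{question}

Question \ref{q1} can also be asked for the o-minimal expansions of the real field. This is a separate problem, since Hrushovski and Peterzil \cite{HP} found a sentence which holds in an o-minimal field but in no o-minimal expansion of the real field.

We answer both questions. The main result, Theorem \ref{main}, attaches to each $\Sigma^1_1$ set $A\subseteq[0,1]$ a universal sentence $\sigma_A$ about a binary function $F$ on an ordered field. Every element of $A$ is the value $F(0,0)$ in some polynomially bounded o-minimal model of $\sigma_A$ on the real field. Conversely, in every o-minimal model of $\sigma_A$, over any ordered field, the standard part of $F(0,0)$ lies in $A$. Thus o-minimal solutions of functional inequalities represent the $\Sigma^1_1$ sets, much as integer solutions of polynomial equations represent the recursively enumerable sets.

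It follows that $\Tom_{\cL}$ is $\Pi^1_1$-complete for every computable language $\cL$ with a function symbol of arity at least two or a relation symbol of arity at least three (Theorem \ref{languages}). The common theory of the o-minimal expansions of the real field is $\Pi^1_1$-complete as well, and the lower bound persists for every weaker notion of tameness on the real field that rules out defining $\bZ$ (Theorem \ref{classes}). There is also a sentence which has o-minimal models, but none whose uniform finiteness bounds are hyperarithmetical (Theorem \ref{bounds}).

The answer to Question \ref{q2} is negative, and it stays negative when $\DCTC$ is strengthened by any $\Sigma^1_1$ set of consequences of o-minimality (Theorem \ref{ultra}). On the positive side, $\Tom_{\cL}$ is the closure of $\DCTC$ under one infinitary rule. The first application of this rule already excludes the examples of Rennet and Meir, but new consequences appear at every computable ordinal (Theorem \ref{rule}).

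Several ingredients are borrowed. Denef and Lipshitz \cite{DL} used differential equations to impose arithmetical conditions on the coefficients of power series, and our treatment of the coefficientwise product is a variant of their idea. Functional equations for holomorphic functions are also the tool of \cite{HP}. Tilings which check an input row go back to Hanf \cite{Han}, and the use of a recurrence condition to reach $\Sigma^1_1$ to Harel \cite{Har}. Our o-minimal models come from the theorem of Rolin, Speissegger and Wilkie \cite{RSW} on quasianalytic classes. The new point is that o-minimality itself can serve as the recurrence condition.

We leave open the complexity of $\Tom_{\cL}$ for languages with only unary functions and binary relations, and the complexity of the common theory of o-minimal expansions of fields by unary functions.

\subsection*{Outline}
Section \ref{secPre} collects background. In Section \ref{secH} we attach to each $Y\subseteq\bN$ a lacunary power series $h_Y$, which is definable in an o-minimal structure exactly when $Y$ is infinite. In Section \ref{secE} we write a finite system of equations in real sequences which checks a $\Pi^0_1$ condition on $Y$ and produces the coefficients of $h_Y$. In Section \ref{secSigma} we translate this system into the sentence $\sigma_A$ and prove the main theorem. Section \ref{secComplexity} answers Question \ref{q1}, and Section \ref{secAxioms} answers Question \ref{q2} and treats the infinitary rule.

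\section{Preliminaries - smoothness, tilings and recursion theory}\label{secPre}

We let $0\in\bN$. Let $\cL_F=\{<,+,-,\cdot,0,1,F\}$, where $F$ is a binary function symbol, and let $\OF$ be the conjunction of the axioms of ordered fields. An \emph{$F$-field} is an $\cL_F$-structure satisfying $\OF$. A \emph{real structure} is an expansion of the ordered field $\Rbar$ of real numbers. It is \emph{polynomially bounded} if each definable function $\bR\to\bR$ is eventually bounded in absolute value by a polynomial.

An element $a$ of an ordered field $R$ is \emph{finite} if $|a|\le n$ for some $n\in\bN$. Its \emph{standard part} is then $\st a=\sup\{q\in\bQ : q<a\}\in\bR$. The map $\st$ is a ring homomorphism and preserves $\le$. We apply it coordinatewise to tuples and to elements of $R[i]$, which we identify with $R^2$. We write $D_\rho$ for the closed disc of radius $\rho$ around $0$ in $R[i]$.

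We use the basic theory of o-minimal structures as in \cite{vdD}, and the following three results.

\begin{fact}[{\cite[Theorem 1]{RSW}}]\label{RSW}
Let $1\le N_0\le N_1\le\cdots$ be real numbers with $N_j^2\le N_{j-1}N_{j+1}$ for $j\ge1$, and
\[\sum_{j}\frac{N_j}{(j+1)N_{j+1}}=\infty.\]
Expand $\Rbar$ by the restrictions to $[-1,1]^n$, for all $n$, of all $C^\infty$ functions $g$ on an open neighbourhood of $[-1,1]^n$ for which there is a constant $C$ with
\[|\partial^\alpha g|\le C^{|\alpha|+1}\,|\alpha|!\,N_{|\alpha|}\qquad\text{for all }\alpha\in\bN^n.\]
The resulting structure $\bR_N$ is o-minimal and polynomially bounded.
\end{fact}

The Denjoy--Carleman sequence of \cite{RSW} is $M_j=j!N_j$. Since $N_j\geq1$, the structure $\bR_N$ defines the restriction to a closed disc of any function which is real analytic on a neighbourhood of that disc.

\begin{fact}[Fornasiero \cite{For11}; also {\cite[Theorem B]{HW}} with \cite{Hie}]\label{noZ}
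Suppose a real structure does not define $\bZ$. Then for every $p\in\bN$, every continuous definable function $(0,1)\to\bR$ is $C^p$ on a dense open set.
\end{fact}

\begin{fact}[Laskowski and Steinhorn \cite{LS}]\label{LS}
Every o-minimal expansion of an archimedean ordered field embeds elementarily in an o-minimal real structure.
\end{fact}

For non-archimedean fields we need a substitute for Fact \ref{noZ}. Deriving smoothness from signs of differences is an idea of Boas and Widder \cite{BW}, which is also used in \cite{LS,HW}.

\begin{lemma}\label{smooth}
Let $g:[0,1]_R\to R$ be definable in an o-minimal expansion of an ordered field $R$. Let $\tilde g:[0,1]\to\bR$ be continuous, and suppose that $g(q)$ is finite and $\st g(q)=\tilde g(q)$ for all rational $q\in[0,1]$. Then for every $p\in\bN$, the function $\tilde g$ is $C^p$ outside a finite set.
\end{lemma}

\begin{proof}
Let $n=p+2$. There is a finite set $Z\subseteq[0,1]_R$ containing $0$ and $1$ such that, between any two consecutive points of $Z$, the function $g$ is $C^n$ and $g^{(n)}$ has constant sign. Let $I\subseteq(0,1)$ be a real open interval disjoint from $\st Z$. The rational points of $I$ all lie between the same two consecutive points of $Z$. Replacing $g$ by $-g$ if necessary, assume that $g^{(n)}\ge0$ there.

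Write $\Delta_\varepsilon g(x)=g(x+\varepsilon)-g(x)$. By $n$ applications of the mean value theorem, $\Delta^n_\varepsilon g(q)\ge0$ for all rational $q$ and $\varepsilon>0$ with $q,q+n\varepsilon\in I$. Taking standard parts and using continuity, we get $\Delta^n_\varepsilon\tilde g(x)\ge0$ whenever $\varepsilon>0$ and $x,x+n\varepsilon\in I$. So the distribution $\tilde g^{(n)}=\lim_{\varepsilon\to0^+}\varepsilon^{-n}\Delta^n_\varepsilon\tilde g$ is non-negative on $I$, and is therefore a measure. Hence $\tilde g^{(n-1)}$ is a monotone function and $\tilde g^{(n-2)}$ is continuous on $I$.
\end{proof}

The classes $\Pi^0_1$, $\Sigma^1_1$ and $\Pi^1_1$ are always lightface. Sentences are identified with their G\"odel numbers, and hardness refers to many-one reductions. The next lemma is standard; compare \cite{Han}.

\begin{lemma}\label{tiling}
Let $\Omega$ be a finite set and let $P\subseteq\Omega^{\bN}$ be $\Pi^0_1$. There are a finite set $\Theta$, sets $\Theta_0\subseteq\Theta$ and $H,V\subseteq\Theta^2$, and a map $\pi:\Theta\to\Omega$ with the following property. Call $t:\bN^2\to\Theta$ a \emph{tiling} if $t(0,0)\in\Theta_0$ and, for all $i,j$,
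\[(t(i,j),t(i+1,j))\in H,\qquad (t(i,j),t(i,j+1))\in V.\]
Then $P$ is the set of sequences $(\pi(t(i,0)))_{i\in\bN}$ with $t$ a tiling.
\end{lemma}

\begin{proof}
Take a deterministic Turing machine with one tape, indexed by $\bN$, which starts at cell $0$ and halts on input $\xi\in\Omega^{\bN}$ exactly when $\xi\notin P$. The \emph{description} of a cell is its symbol, together with the state if the head is at that cell. An extra cell $-1$ always holds the marker $\#$. The description of cell $i$ at time $j+1$ is a function $\kappa$ of the descriptions of cells $i-1,i,i+1$ at time $j$.

Let $\Theta$ consist of the tuples $(a,b,c,\varepsilon)$ with $\varepsilon\in\{0,1\}$, where $b,c$ are descriptions, $a$ is a description or $\#$, and no halting state occurs. If $\varepsilon=0$, we also require that $b$ is a symbol from $\Omega$, carrying the initial state if $a=\#$ and no state otherwise; in this case $\pi$ returns that symbol. Let $\Theta_0$ be given by $a=\#$ and $\varepsilon=0$. A pair $((a,b,c,\varepsilon),(a',b',c',\varepsilon'))$ is in $H$ if $a'=b$, $b'=c$ and $\varepsilon'=\varepsilon$. It is in $V$ if $b'=\kappa(a,b,c)$, $\varepsilon'=1$, and $a'=\#$ exactly when $a=\#$. By induction on $j$, row $j$ of a tiling records the configuration at time $j$. So the tilings correspond to the non-halting computations.
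\end{proof}

\begin{fact}[see \cite{Mos,Spe}]\label{rec}\leavevmode
\begin{enumerate}
\item There is a $\Sigma^1_1$-complete subset of $\bN$, and such a set is not $\Pi^1_1$.
\item \textup{(Kleene)} If $P\subseteq\bN\times\bN^{\bN}$ is $\Pi^1_1$, then so is the set of $n$ such that $(n,b)\in P$ for some hyperarithmetical $b$.
\item \textup{(Spector)} Let $\Phi$ be a monotone arithmetical operator on subsets of $\bN$, and let $T^{(\alpha)}=\Phi\big(\bigcup_{\alpha'<\alpha}T^{(\alpha')}\big)$. Then $T^{(\alpha)}$ is hyperarithmetical for each $\alpha<\wck$, and $\bigcup_{\alpha<\wck}T^{(\alpha)}$ is a fixed point of $\Phi$.
\end{enumerate}
\end{fact}

\section{Definition of $h_Y$}\label{secH}

We fix three computable sequences of integers by
\[i_0=0,\qquad m_k=2^{i_k},\qquad J_k=3^{km_k},\qquad i_{k+1}=2(i_k+2J_k).\]

\begin{definition}\label{defH}
For $Y\subseteq\bN$ let $Y^*=\bN\cap\bigcup_{k\in Y}[i_k,i_k+2J_k)$, and put
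\[e(i)=3+|Y^*\cap[0,i)|,\qquad d(i)=\sum_{l<i}e(l),\qquad \gamma_k=2^{-d(i_k)}.\]
Finally, let
\[h_Y(z)=\sum_{k\in\bN}\gamma_kz^{m_k}.\]
\end{definition}

We have $\gamma_0=1$ and $\gamma_k\le m_k^{-3}$, so
\begin{equation}\label{C2}
\sum_k\gamma_km_k^2\le2.
\end{equation}
In particular, $h_Y$ is continuous on the closed unit disc and holomorphic in its interior.

\begin{proposition}\label{infinite}
If $Y$ is infinite, there is a sequence $N$ as in Fact \ref{RSW} such that $\bR_N$ defines $h_Y$ on the closed unit disc.
\end{proposition}

\begin{proof}
Let $k\in Y$ and $l>k$. At least half of the natural numbers $i<i_l$ satisfy $i\ge i_k+2J_k$, and for these $e(i)\ge3+2J_k$. So $d(i_l)\ge(3+J_k)i_l$, that is, $\gamma_l\le m_l^{-3-J_k}$. Therefore
\begin{equation}\label{tail}
\sum_{l>k}\gamma_lm_l^j\le\sum_{l\ge1}m_l^{-3}\le1\qquad\text{for }k\in Y\text{ and }j\le J_k.
\end{equation}

Put $N_j=\sum_l\gamma_lm_l^j$. Since $Y$ is infinite, \eqref{tail} shows that every $N_j$ is finite. Clearly $1\le N_0\le N_1\le\cdots$, and $N_j^2\le N_{j-1}N_{j+1}$ by the Cauchy--Schwarz inequality. For $k\in Y$ and $j<J_k$, splitting the sum after its $k$-th term gives
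\[N_{j+1}\le m_kN_j+1\le2m_kN_j.\]
Hence for every $k\in Y$,
\[\sum_{j<J_k}\frac{N_j}{(j+1)N_{j+1}}\ge\frac{\log J_k}{2m_k}\ge\frac k2.\]
So $N$ satisfies the assumptions of Fact \ref{RSW}.

Now consider the function on $\bR^2$ given by
\[\Psi(t,\theta)=h_Y(e^{i\theta}\cos t)=\sum_k\gamma_k(\cos t)^{m_k}e^{im_k\theta}.\]
The function $(\cos t)^m$ is a convex combination of the functions $e^{ilt}$ with $|l|\le m$. So every partial derivative of order $j$ of $(\cos t)^me^{im\theta}$ is bounded by $m^j$. It follows that $\Psi$ is $C^\infty$, with $|\partial^\alpha\Psi|\le N_{|\alpha|}$ on $\bR^2$. After rescaling, we see that $\bR_N$ defines $\Psi$ on $[-\pi,\pi]^2$. It also defines $(t,\theta)\mapsto e^{i\theta}\cos t$, which maps this square onto the closed unit disc.
\end{proof}

\begin{proposition}\label{finite}
If $Y$ is finite, there is $p\in\bN$ such that $\theta\mapsto h_Y(e^{i\theta})$ is not $C^p$ on any open interval.
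\end{proposition}

\begin{proof}
The function $e(i)$ is eventually constant, with value $p-1$, say. So there is $c>0$ such that $\gamma_k=c\,m_k^{1-p}$ for all large $k$.

Suppose that $h_Y(e^{i\theta})$ is $C^p$ on an open interval $I$. Choose a $C^\infty$ function $\chi$ with compact support in $I$ and integral $1$, and let $\hat\chi(\xi)=\int\chi(\theta)e^{-i\xi\theta}\,d\theta$. Then
\[\int\chi(\theta)h_Y(e^{i\theta})e^{-im_k\theta}\,d\theta=\gamma_k+\sum_{l\ne k}\gamma_l\,\hat\chi(m_k-m_l).\]
The left side is $O(m_k^{-p})$, by integration by parts. The sum on the right is also $O(m_k^{-p})$, because $|m_k-m_l|\ge m_k/2$ for $l\neq k$ and $\hat\chi$ decays faster than any power. So $\gamma_k=O(m_k^{-p})$, a contradiction.
\end{proof}

\section{Definition of $E_A$}\label{secE}

In this section and the next, $A\subseteq[0,1]$ is a fixed $\Sigma^1_1$ set. We identify subsets of $\bN$ with their characteristic sequences. For $X\subseteq\bN$ let $\val(X)=\sum_{i\in X}2^{-i-1}$.

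\begin{lemma}\label{Q}
There is a $\Pi^0_1$ class $Q\subseteq2^{\bN}\times2^{\bN}$ such that $\val(X)\in A$ if and only if $(X,Y)\in Q$ for some infinite $Y$.
\end{lemma}

\begin{proof}
The set $\val^{-1}(A)$ is $\Sigma^1_1$. So there is a computable relation $\varrho$ such that $\val(X)\in A$ if and only if some $\eta\in\bN^{\bN}$ satisfies $\varrho(X{\restriction}n,\eta{\restriction}n)$ for all $n$. Put $(X,Y)$ in $Q$ if $\varrho(X{\restriction}n,(\eta_0,\dots,\eta_{n-1}))$ holds whenever $Y$ begins with the word $0^{\eta_0}1\cdots0^{\eta_{n-1}}1$.
\end{proof}

Let $I_0=\{i_k:k\in\bN\}$, and let
\[P=\{(X,Y^*,I_0):(X,Y)\in Q\}\subseteq(\{0,1\}^3)^{\bN}.\]
Being of the form $Y^*$ is a $\Pi^0_1$ condition, and $Y=\{k:i_k\in Y^*\}$. So $P$ is $\Pi^0_1$. Fix $\Theta,\Theta_0,H,V$ and $\pi=(\pi_1,\pi_2,\pi_3)$ for $P$ as in Lemma \ref{tiling}.

From now on a \emph{sequence} is a real sequence $a=(a_n)_{n\ge1}$. Sums and products of sequences are taken coordinatewise. Let $\delta=(1,0,0,\dots)$. For $p\in\{2,3\}$, define the sequence $a^{[p]}$ by
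\[a^{[p]}_n=\begin{cases}a_{n/p}&\text{if }p\mid n,\\0&\text{otherwise.}\end{cases}\]

\begin{definition}\label{defE}
The system $E_A$ has a real parameter $\lambda$, unknown sequences $r,g,x,y,s,u,u',v,w,c$ and $t_\tau$ for $\tau\in\Theta$, and the following equations.
\begin{enumerate}
\item[(E1)] $r=\delta+r^{[2]}$ and $g=r+g^{[3]}$.
\item[(E2)] $\sum_\tau t_\tau=g$, and $t_\tau t_{\tau'}=0$ for $\tau\ne\tau'$.
\item[(E3)] $\delta t_\tau=0$ for $\tau\notin\Theta_0$; \ $t_\tau^{[2]}t_{\tau'}=0$ for $(\tau,\tau')\notin H$; \ $t_\tau^{[3]}t_{\tau'}=0$ for $(\tau,\tau')\notin V$.
\item[(E4)] $x=r\sum_\tau\pi_1(\tau)t_\tau$, \ $y=r\sum_\tau\pi_2(\tau)t_\tau$, \ $s=r\sum_\tau\pi_3(\tau)t_\tau$.
\item[(E5)] $u=\lambda\delta+(2u-x)^{[2]}$ and $u-uu=u'u'$.
\item[(E6)] $v=\frac18\delta+(v-\frac12vy)^{[2]}$, \ $w=\delta+(vw)^{[2]}$, \ $c=sw$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{system}\leavevmode
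\begin{enumerate}
\item For every solution of $E_A$ there is $(X,Y)\in Q$ such that $\lambda=\val(X)$ and $\sum_nc_nz^n=h_Y(z)$.
\item Every $(X,Y)\in Q$ arises in this way from a solution whose entries all lie in $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on the index, (E1) says that $r$ is the characteristic sequence of the powers of $2$, and that $g$ is the characteristic sequence of the numbers $2^i3^j$. Then (E2) says that each $t_\tau$ is the characteristic sequence of $\{2^i3^j:t(i,j)=\tau\}$, for some map $t:\bN^2\to\Theta$. The equations (E3) say that $t$ is a tiling. So the solutions of (E1)--(E4) correspond to the tilings. By Lemma \ref{tiling}, the triples $(x,y,s)$ which occur are exactly those which vanish off the powers of $2$ and satisfy
\[x_{2^i}=X(i),\qquad y_{2^i}=Y^*(i),\qquad s_{2^i}=I_0(i)\]
for some $(X,Y)\in Q$.

The first equation of (E5) has a unique solution $u$. It vanishes off the powers of $2$, and
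\[u_{2^i}=2^i\Big(\lambda-\sum_{l<i}X(l)2^{-l-1}\Big).\]
The second equation has a solution $u'$ exactly when all entries of $u$ lie in $[0,1]$, and this happens exactly when $\lambda=\val(X)$. We may then take $u'_n=\sqrt{u_n-u_n^2}\in[0,1]$.

Finally, (E6) has a unique solution. It vanishes off the powers of $2$, and in the notation of Definition \ref{defH} it satisfies
\[v_{2^i}=2^{-e(i)},\qquad w_{2^i}=2^{-d(i)},\qquad c_{2^i}=I_0(i)\,2^{-d(i)}.\]
So $c$ is the sequence of coefficients of $h_Y$.
\end{proof}

\section{Definition of $\sigma_A$ and the relation to $E_A$}\label{secSigma}

By introducing a new unknown for each subterm, we may assume that every equation of $E_A$ has one of the forms in the left column below. Here $a,b,b'$ are unknowns, $\mu,\mu'\in\bQ$ and $p\in\{2,3\}$. The solutions in Proposition \ref{system}(2) then have all their entries in $[-B,B]$, for a constant $B$ which does not depend on $(X,Y)$.

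Let $\omega=(3+4i)/5$. To each unknown $a$ we attach a function $f_a$. To each equation we attach the functional equation to its right. In the last line, $G$ is an additional unknown function, a different one for each equation of that form.
\begin{equation}\label{table}
\begin{array}{l@{\qquad\quad}l}
a=\delta & f_a(z)=z\\
a=\lambda\delta & f_a(z)=\lambda z\\
a=\mu b+\mu'b' & f_a(z)=\mu f_b(z)+\mu'f_{b'}(z)\\
a=b^{[p]} & f_a(z)=f_b(z^p)\\
a=bb' & G(\omega z)-G(z)=f_b(z)f_{b'}(\bar z)-f_a(z\bar z)
\end{array}
\end{equation}
The functions $f_a$ and $G$ have domain $D_{1/4}$. We use one more unknown function $h$, with domain $D_1$. List all of these functions as $\phi_1,\dots,\phi_\ell$. In an $F$-field we read them off from $F$ by
\[\phi_j(z)=F(6j+\re z,\ \im z)+iF(6j+3+\re z,\ \im z),\qquad\lambda=F(0,0).\]
The discs on which $F$ is consulted are pairwise disjoint and do not contain $(0,0)$.

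\begin{definition}\label{defSigma}
For a positive integer $C$, let $\sigma_{A,C}$ be the $\cL_F$-sentence expressing the following.
\begin{enumerate}
\item[(S1)] $0\le\lambda\le1$.
\item[(S2)] Each $\phi_j$ satisfies $|\phi_j(z)|\le C$ and $|\phi_j(z)-\phi_j(z')|\le C|z-z'|$ on its domain.
\item[(S3)] If $\phi$ is $h$ or one of the $f_a$, then $\phi(0)=0$, and on the domain of $\phi$ we have $\phi(\bar z)=\overline{\phi(z)}$ and
\begin{multline*}
|\phi(z_1)(z_2-z_3)+\phi(z_2)(z_3-z_1)+\phi(z_3)(z_1-z_2)|\\
\le C\,|z_1-z_2|\,|z_2-z_3|\,|z_3-z_1|.
\end{multline*}
\item[(S4)] The functional equations attached to $E_A$ in \eqref{table} hold on $D_{1/4}$.
\item[(S5)] $h=f_c$ on $D_{1/4}$.
\end{enumerate}
\end{definition}

Inequalities between absolute values are written after squaring, and rational constants are introduced by universally quantified variables. So $\sigma_{A,C}$ is universal. The inequality in (S3) says that the second divided differences of $\phi$ are bounded by $C$.

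\begin{lemma}\label{model}
There is $C$ such that for every $(X,Y)\in Q$ with $Y$ infinite, $\sigma_{A,C}$ has a polynomially bounded o-minimal model $(\Rbar,F)$ with $F(0,0)=\val(X)$.
\end{lemma}

\begin{proof}
Take the solution of $E_A$ given by Proposition \ref{system}(2). Let $h=h_Y$, and let $f_a(z)=\sum_na_nz^n$ for each unknown $a$. Then (S1), (S5) and the first four kinds of equation in \eqref{table} hold.

We have $\omega=(2+i)/(2-i)$, and $2\pm i$ are non-associated Gaussian primes. So for $k\ge1$ the Gaussian integer $(2+i)^k-(2-i)^k$ is non-zero, and
\[|\omega^{\pm k}-1|\ge5^{-k/2}\ge3^{-k}.\]
For an equation $a=bb'$, put
\[G(z)=\sum_{n\ne m}\frac{b_nb'_m}{\omega^{n-m}-1}\,z^n\bar z^m.\]
The coefficient of $z^n\bar z^m$ is bounded by $B^23^{n+m}$, so $G$ is real analytic on $|z|<1/3$. Moreover,
\[G(\omega z)-G(z)=\sum_{n\ne m}b_nb'_mz^n\bar z^m=f_b(z)f_{b'}(\bar z)-f_a(z\bar z).\]
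This proves (S4).

The second divided difference of $z^n$ is a sum of $\binom n2$ monomials of degree $n-2$. So the bounds on the coefficients of $f_a$ and $G$, together with \eqref{C2}, give (S2) and (S3) with a constant $C$ depending only on $B$.

Let $F$ encode these functions and $\lambda=\val(X)$ as above, and let $F$ vanish elsewhere. The functions $f_a$ and $G$ are real analytic on a neighbourhood of $D_{1/4}$. So by Proposition \ref{infinite}, $F$ is definable in a structure $\bR_N$, and Fact \ref{RSW} applies.
\end{proof}

Fix such a $C$ and write $\sigma_A$ for $\sigma_{A,C}$. The next lemma makes no tameness assumption.

\begin{lemma}\label{shadow}
Let $(R,F)$ be any $F$-field satisfying $\sigma_A$. Then there is $(X,Y)\in Q$ such that $\st F(0,0)=\val(X)$ and $\st h(z)=h_Y(z)$ for all $z\in D_1\cap\bQ[i]$.
\end{lemma}

\begin{proof}
By (S2), for each $j$ the map $z\mapsto\st\phi_j(z)$ is defined and Lipschitz on the points of $\bQ[i]$ in the domain of $\phi_j$. These points are dense in the corresponding complex disc, so the map extends to a Lipschitz function $\tilde\phi_j$ on that disc.

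The maps $z\mapsto\omega z$, $\bar z$, $z^p$, $z\bar z$ preserve $D_{1/4}\cap\bQ[i]$. Taking standard parts, we see that the functions $\tilde\phi_j$ and the number $\tilde\lambda=\st\lambda$ satisfy (S1)--(S5) at the points of $\bQ[i]$. By continuity they satisfy (S1)--(S5) everywhere.

Let $\phi$ be $\tilde h$ or one of the $\tilde f_a$. For distinct $z,z_1,z_2$ in its domain, (S3) gives
\[\left|\frac{\phi(z_1)-\phi(z)}{z_1-z}-\frac{\phi(z_2)-\phi(z)}{z_2-z}\right|\le C|z_1-z_2|.\]
So the difference quotients at $z$ converge, and $\phi$ is holomorphic in the interior of its disc. By the rest of (S3), we may write $\tilde f_a(z)=\sum_{n\ge1}a_nz^n$ for $|z|<1/4$, with real $a_n$.

We claim that these sequences solve $E_A$ with parameter $\tilde\lambda$. For the first four kinds of equation in \eqref{table}, compare coefficients. For the last kind, average the functional equation over the circle $|z|=\rho$, where $0<\rho<1/4$. The left side has average $0$, since $|\omega|=1$. So
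\[\sum_n(b_nb'_n-a_n)\rho^{2n}=0\]
for all such $\rho$, and $a=bb'$.

By Proposition \ref{system}(1), there is $(X,Y)\in Q$ with $\tilde\lambda=\val(X)$ and $\tilde f_c=h_Y$ near $0$. By (S5), $\tilde h=h_Y$ near $0$. Both functions are holomorphic on the open unit disc and continuous on the closed one, so they are equal.
\end{proof}

\begin{theorem}\label{main}
For every $\Sigma^1_1$ set $A\subseteq[0,1]$ there is a universal $\cL_F$-sentence $\sigma_A$, implying $0\le F(0,0)\le1$, such that the following are equivalent for $\lambda\in\bR$.
\begin{enumerate}
\item $\lambda\in A$.
\item $\sigma_A$ has a polynomially bounded o-minimal model $(\Rbar,F)$ with $F(0,0)=\lambda$.
\item $\sigma_A$ holds in an o-minimal $F$-field with $\st F(0,0)=\lambda$.
\item $\sigma_A$ has a model $(\Rbar,F)$ which does not define $\bZ$, with $F(0,0)=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{Q} and \ref{model}, (1) implies (2). Clearly (2) implies (3) and (4).

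Take a model as in (3) or (4), and let $(X,Y)\in Q$ be given by Lemma \ref{shadow}, so that $\lambda=\val(X)$. For $t\in[0,1]$ put
\[g(t)=h\Big(\frac{1+it}{1-it}\Big),\qquad \tilde g(t)=h_Y\Big(\frac{1+it}{1-it}\Big)=h_Y(e^{2i\arctan t}).\]
Then $g$ is definable in the model, and $\st g(q)=\tilde g(q)$ for rational $q\in[0,1]$. In case (3), apply Lemma \ref{smooth} to the real and imaginary parts of $g$. In case (4), $g=\tilde g$ by continuity, and we apply Fact \ref{noZ} instead. In both cases, for every $p$ the function $\tilde g$ is $C^p$ on some open interval. By Proposition \ref{finite}, $Y$ is infinite. So $\lambda\in A$ by Lemma \ref{Q}.
\end{proof}

\begin{corollary}\label{representation}
A set $A\subseteq[0,1]$ is $\Sigma^1_1$ if and only if there is a universal $\cL_F$-sentence $\sigma$ such that
\[A=\{F(0,0):(\Rbar,F)\text{ is an o-minimal model of }\sigma\}.\]
\end{corollary}

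\begin{proof}
One direction is Theorem \ref{main}. For the other, use Fact \ref{LS} and the L\"owenheim--Skolem theorem: $\lambda$ belongs to the displayed set if and only if there is a countable archimedean o-minimal $F$-field satisfying $\sigma$ in which $\st F(0,0)=\lambda$. Coding such a structure together with its elementary diagram shows that this condition is $\Sigma^1_1$.
\end{proof}

\section{The complexity of $\Tom$}\label{secComplexity}

Fix a $\Sigma^1_1$-complete set $S\subseteq\bN$, let $A=\{1/(n+1):n\in S\}$, and let $\sigma_n$ be the universal sentence
\[\sigma_A\ \wedge\ (n+1)F(0,0)=1.\]
The map $n\mapsto\sigma_n$ is computable, and Theorem \ref{main} gives the following.

\begin{corollary}\label{sigman}
If $n\in S$, then $\sigma_n$ holds in a polynomially bounded o-minimal real $F$-field. If $n\notin S$, then $\sigma_n$ fails in every o-minimal $F$-field, and in every real $F$-field which does not define $\bZ$.
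\end{corollary}

For a formula $\varphi(x;\bar y)$ and $k\in\bN$, let $\beta_{\varphi,k}$ be the sentence saying that for all $\bar y$, the set defined by $\varphi(x;\bar y)$ is a union of at most $k$ points and intervals. A function $b$ from formulas to $\bN$ is a \emph{bound} for a structure if the structure satisfies $\beta_{\varphi,b(\varphi)}$ for all $\varphi$. By uniform finiteness \cite{KPS}, a structure is o-minimal if and only if it has a bound.

\begin{lemma}\label{upper}
If $\cL$ is computable, then $\Tom_{\cL}$ is $\Pi^1_1$. The common theory of the o-minimal real $F$-fields is also $\Pi^1_1$.
\end{lemma}

\begin{proof}
A sentence $\tau$ has an o-minimal model if and only if, for some function $b$, it is consistent with $\DCTC$ and the sentences $\beta_{\varphi,b(\varphi)}$. This is a $\Sigma^1_1$ condition. For real $F$-fields, argue as in Corollary \ref{representation}.
\end{proof}

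\begin{theorem}\label{classes}
Let $\cK$ be a class of $F$-fields which contains all polynomially bounded o-minimal real $F$-fields. Suppose that each member of $\cK$ is o-minimal, or is a real structure not defining $\bZ$. Then the set of existential sentences true throughout $\cK$ is $\Pi^1_1$-hard.

In particular, the common theory of the o-minimal $F$-fields and the common theory of the o-minimal real $F$-fields are $\Pi^1_1$-complete, and so are their existential parts.
\end{theorem}

\begin{proof}
By Corollary \ref{sigman}, $\neg\sigma_n$ is true throughout $\cK$ if and only if $n\notin S$. The upper bounds come from Lemma \ref{upper}.
\end{proof}

The first assertion applies, for instance, to the real $F$-fields which are d-minimal, to those which have o-minimal open core, and to those which are NIP.

\begin{theorem}\label{languages}
Let $\cL$ be a computable language which contains $<$, and also a function symbol of arity at least $2$ or a relation symbol of arity at least $3$. Then $\Tom_{\cL}$ is $\Pi^1_1$-complete.
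\end{theorem}

\begin{proof}
By Lemma \ref{upper}, only hardness is in question. First let $\cL=\{<,*\}$, with $*$ a binary function symbol. Given an element $p$, define
\[a\oplus b=a*b,\qquad a\otimes b=(p*a)*b,\qquad F'(a,b)=(p*(p*a))*b.\]
Let $\tau_n$ say that there are $p<q$ such that the interval $(p,q)$ is closed under these three operations, and that with $<,\oplus,\otimes,F'$ it is an $F$-field satisfying $\sigma_n$. In an o-minimal model of $\tau_n$ this $F$-field is o-minimal, so $n\in S$.

Conversely, let $n\in S$ and let $(\Rbar,F)$ be an o-minimal model of $\sigma_n$. Transport $+,\cdot,F$ along a semialgebraic increasing bijection $\bR\to(0,1)$, obtaining operations $\oplus,\otimes,F'$ on $(0,1)$. Put $0*b=b+1$ for all $b\in\bR$. For $a,b\in(0,1)$ put
\[a*b=a\oplus b,\qquad(a+1)*b=a\otimes b,\qquad(a+2)*b=F'(a,b),\]
and let $*$ vanish elsewhere. Then $(\bR,<,*)$ is o-minimal and satisfies $\tau_n$ with $p=0$ and $q=1$.

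In general, express $*$ by the given function symbol with repeated arguments, or express its graph by the given relation symbol. In the second case, add to $\tau_n$ the statement that the relation is the graph of a function. Interpret the remaining symbols trivially.
\end{proof}

\begin{remark}
These results are sharp in two respects. First, the universal sentences true in all o-minimal $F$-fields form a decidable set. Indeed, an existential sentence involves only finitely many values of $F$, and these can be prescribed by a semialgebraic function, so its satisfiability reduces to the theory of real closed fields. Second, if $F$ is replaced by a unary predicate, the common theory of the o-minimal fields is only $\Pi^0_1$-complete. The predicate is then a finite union of points and intervals, which gives the upper bound, and Example \ref{ex} gives the lower bound.
\end{remark}

\begin{theorem}\label{bounds}
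There is a universal $\cL_F$-sentence which holds in a polynomially bounded o-minimal real structure, but in no $F$-field with a hyperarithmetical bound. In particular, it holds in no o-minimal $F$-field whose theory is hyperarithmetical.
\end{theorem}

\begin{proof}
Let $S'$ be the set of $n$ such that, for some hyperarithmetical $b$, the theory
\[\{\OF,\sigma_n\}\cup\{\beta_{\varphi,b(\varphi)}:\varphi(x;\bar y)\text{ an $\cL_F$-formula}\}\]
is consistent. By Fact \ref{rec}(2), $S'$ is $\Pi^1_1$, and by Corollary \ref{sigman}, $S'\subseteq S$. As $S$ is not $\Pi^1_1$, there is $n\in S\setminus S'$, and $\sigma_n$ is as required. For the last assertion, note that the least bound of an o-minimal structure is computable from its theory.
\end{proof}

\section{Axiomatizing pseudo-o-minimality}\label{secAxioms}

The logical consequences of a $\Sigma^1_1$ set of sentences form a $\Sigma^1_1$ set. So in the languages of Theorem \ref{languages}, $\Tom_{\cL}$ has no $\Sigma^1_1$ axiomatization. This does not yet answer Question \ref{q2}, since the common theory of all real structures is far from being $\Sigma^1_1$. We will get around this by showing that a sentence with a polynomially bounded o-minimal real model has an arithmetical certificate for having some real model.

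\begin{fact}[{\L}ojasiewicz inequality]\label{Loj}
Let $u,v:\bR^n\to\bR$ be continuous and definable in a polynomially bounded o-minimal real structure, with $u^{-1}(0)\subseteq v^{-1}(0)$. Then there are positive integers $k,C$ such that
\[v(x)^{2k}\le C(1+|x|^2)^C\,u(x)^2\qquad\text{for all }x\in\bR^n.\]
\end{fact}

For functions on a compact definable set, the inequality $|v|^k\le C|u|$ is in \cite[4.14]{DM}. To get the version above, divide $u$ and $v$ by a power of $1+|x|^2$ so large that both tend to $0$ at infinity, and apply the compact case on the sphere $\bR^n\cup\{\infty\}$.

\begin{definition}
Consider languages obtained from that of ordered rings by adding function symbols, possibly of arity $0$. An \emph{inequality} is a sentence $\forall x\,(t(x)\le t'(x))$, where $x$ is a tuple of variables and $t,t'$ are terms. A finite set $\Gamma$ of inequalities is \emph{controlled} if, for each added symbol $u$ occurring in it, $\Gamma$ contains inequalities
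\begin{equation}\label{control}
\begin{gathered}
u(x)^2\le C(1+|x|^2)^C,\\
(u(x)-u(x'))^{2k}\le C(1+|x|^2+|x'|^2)^C\,|x-x'|^2,
\end{gathered}
\end{equation}
for some positive integers $k,C$.
\end{definition}

\begin{lemma}\label{realmodel}
A controlled set $\Gamma$ which is consistent with $\OF$ holds in a real structure.
\end{lemma}

\begin{proof}
Take a model of $\Gamma$ expanding an ordered field $R$. By \eqref{control}, each added function $u$ takes finite values at finite tuples, and $q\mapsto\st u(q)$ is uniformly continuous on bounded subsets of $\bQ^n$. So this map extends to a continuous function $\tilde u:\bR^n\to\bR$. Comparing a finite tuple $a\in R^n$ with rational tuples converging to $\st a$, and using \eqref{control} again, we get $\st u(a)=\tilde u(\st a)$. By induction on terms, $\st t(a)=\tilde t(\st a)$, where $\tilde t$ is the value of $t$ in the real structure given by the functions $\tilde u$. So the inequalities of $\Gamma$ hold in that structure at rational tuples, and by continuity they hold everywhere.
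\end{proof}

\begin{lemma}\label{ineq}
Let $\cR$ be a polynomially bounded o-minimal real structure. Let $\cR^c$ be the expansion of $\Rbar$ by all continuous $\cR$-definable functions $\bR^n\to\bR$, for $n\ge0$. Then every $\cR$-definable set is definable in $\cR^c$ without parameters, and the theory of $\cR^c$ is axiomatized by $\OF$ together with the inequalities true in $\cR^c$.
\end{lemma}

\begin{proof}
Let $T$ consist of $\OF$ and the true inequalities. We first show that $T$ proves every universal sentence true in $\cR^c$. The language has a symbol for the absolute value, and $T$ proves $|x|\ge0$ and $|x|^2=x^2$. So $T$ proves that $x\ge0$ is equivalent to $|x|-x=0$, and every quantifier-free formula is equivalent to a Boolean combination of equations. Using conjunctive normal form, sums of squares and products, a universal sentence becomes a conjunction of sentences
\[\forall x\,(t(x)=0\to t'(x)=0).\]
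If such a sentence is true, Fact \ref{Loj} gives a true inequality $t'(x)^{2k}\le C(1+|x|^2)^Ct(x)^2$, which implies it in every ordered field.

Next, let $Z\subseteq\bR^n$ be a cell of $\cR$, and let $s:Z\to\bR$ be continuous and definable. The cell $Z$ is open in its closure $\overline Z$. Let $a(x)=\dist(x,\overline Z)$ and $b_0(x)=\dist(x,\overline Z\setminus Z)$, with $b_0=1$ if $Z$ is closed. The functions $b_0/(1+s^2)$ and $b_0s/(1+s^2)$ on $Z$ are bounded in absolute value by $b_0$, so they extend continuously by $0$ to $\overline Z$. By the definable Tietze theorem \cite[Chapter 8, 3.10]{vdD}, they extend further to continuous definable functions $b$ and $p$ on $\bR^n$. Thus
\begin{equation}\label{cell}
Z=\{x:a(x)=0\wedge b(x)\ne0\},\qquad s=p/b\ \text{ on }Z.
\end{equation}
By cell decomposition, this proves the first assertion of the lemma.

Now let $\varphi(x,y)$ be quantifier-free, with $y$ a single variable. By definable choice and cell decomposition, the set defined by $\exists y\,\varphi(x,y)$ is a finite union of cells $Z_j$, each carrying a continuous definable function $s_j$ with $\varphi(x,s_j(x))$ for $x\in Z_j$. Take $a_j,b_j,p_j$ as in \eqref{cell}, and let $\zeta_j(x)$ be the formula $a_j(x)=0\wedge b_j(x)\ne0$. The universal closures of
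\[\varphi(x,y)\to\bigvee_j\zeta_j(x)\qquad\text{and}\qquad\big(\zeta_j(x)\wedge y\,b_j(x)=p_j(x)\big)\to\varphi(x,y)\]
are true, so $T$ proves them. Since $T$ contains the field axioms, it proves that $\exists y\,\varphi(x,y)$ is equivalent to $\bigvee_j\zeta_j(x)$. So $T$ eliminates quantifiers. It also decides the quantifier-free sentences, and is therefore complete.
\end{proof}

\begin{proposition}\label{W}
There is an arithmetical set $W$ of $\cL_F$-sentences such that:
\begin{enumerate}
\item every sentence true in some polynomially bounded o-minimal real $F$-field belongs to $W$;
\item every sentence in $W$ is true in some real $F$-field.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a computable stock of function symbols, with infinitely many of each arity. Put $\tau$ in $W$ if there are a controlled set $\Gamma$ using these symbols, and a formula $\psi(x,y,z)$ in the language of $\Gamma$, such that $\{\OF\}\cup\Gamma$ is consistent and proves the following: $\psi$ defines the graph of a binary function, and $\tau$ holds when $F$ is interpreted as this function. The set $W$ is $\Sigma^0_2$, and (2) follows from Lemma \ref{realmodel}.

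For (1), suppose that $\tau$ holds in a polynomially bounded o-minimal $\cR=(\Rbar,F)$. By Lemma \ref{ineq}, some formula $\psi$ defines the graph of $F$ in $\cR^c$, and the required statement follows from $\OF$ and a finite set $\Gamma$ of inequalities true in $\cR^c$. Each added symbol occurring in $\Gamma$ or $\psi$ satisfies \eqref{control} in $\cR^c$ for suitable $k,C$. The first inequality there holds by polynomial boundedness, and the second by Fact \ref{Loj} applied to $|x-x'|$ and $u(x)-u(x')$. Adding these inequalities to $\Gamma$ and renaming the symbols shows that $\tau\in W$.
\end{proof}

We can now answer Question \ref{q2}, and then give the axiomatization announced in the introduction.

\begin{theorem}\label{ultra}
Let $\Lambda$ be a $\Sigma^1_1$ set of $\cL_F$-sentences, each true in all o-minimal real $F$-fields. Then there is an ultraproduct of real $F$-fields which satisfies $\Lambda$ and $\DCTC$ but is not pseudo-o-minimal.
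\end{theorem}

\begin{proof}
We may assume that $\DCTC\subseteq\Lambda$. Let $S'$ be the set of $n$ such that $\sigma_n\wedge\bigwedge\Lambda_0\in W$ for every finite $\Lambda_0\subseteq\Lambda$. The condition $\Lambda_0\not\subseteq\Lambda$ is $\Pi^1_1$ and $W$ is arithmetical, so $S'$ is $\Pi^1_1$. By Corollary \ref{sigman} and Proposition \ref{W}(1), $S\subseteq S'$. As $S$ is not $\Pi^1_1$, there is $n\in S'\setminus S$.

By Proposition \ref{W}(2), every finite subset of $\Lambda\cup\{\sigma_n\}$ holds in a real $F$-field. So some ultraproduct of real $F$-fields satisfies all of $\Lambda\cup\{\sigma_n\}$. It is not pseudo-o-minimal, because $\OF\to\neg\sigma_n$ belongs to $\Tom_{\cL_F}$ by Corollary \ref{sigman}.
\end{proof}

By {\L}o\'s' theorem, this ultraproduct satisfies every sentence true in all real $F$-fields. In particular it satisfies the pigeonhole principle, and the structure induced on any of its closed, bounded, discrete definable sets satisfies every sentence true in all finite structures.

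\begin{definition}
Fix a computable language $\cL$. The \emph{finiteness rule} allows us to infer a sentence $\tau$ from the premises $\beta_{\varphi,k}\to\tau$, for a fixed formula $\varphi$ and all $k\in\bN$. For a set $T$ of sentences, let $\Phi(T)$ be the set of logical consequences of $\DCTC$, $T$, and the sentences obtained from $T$ by one application of this rule. Define $T^{(\alpha)}=\Phi\big(\bigcup_{\alpha'<\alpha}T^{(\alpha')}\big)$.
\end{definition}

So $T^{(0)}$ is the theory generated by $\DCTC$. If $\varphi$ defines a discrete subset of the line, then $\beta_{\varphi,k}$ bounds its size by $k$. Hence $T^{(1)}$ proves that any structure definable on such a set satisfies the sentences true in all finite structures. This includes the pigeonhole principle for these sets, and it excludes the examples of \cite{Ren} and \cite{Meir}. Part (1) below is an analogue of the $\omega$-completeness theorem \cite{Orey}; the point of the theorem is part (2).

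\begin{theorem}\label{rule}
Let $\cL$ be a computable language containing $<$.
\begin{enumerate}
\item $\Tom_{\cL}=\bigcup_{\alpha<\wck}T^{(\alpha)}$.
\item If $\cL$ is as in Theorem \ref{languages}, then $T^{(\alpha)}\subsetneq T^{(\alpha+1)}$ for every $\alpha<\wck$.
\item If $\cL=\cL_F$, then for every $\alpha<\wck$ some ultraproduct of real $F$-fields satisfies $T^{(\alpha)}$ and is not pseudo-o-minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\Phi$ is monotone and arithmetical. By Fact \ref{rec}(3), the union $T^\infty$ in (1) is a fixed point of $\Phi$, and each $T^{(\alpha)}$ with $\alpha<\wck$ is hyperarithmetical. Every o-minimal structure has a bound, so the finiteness rule preserves truth in o-minimal structures. Hence $T^\infty\subseteq\Tom_{\cL}$.

Conversely, let $\tau_0\notin T^\infty$, and enumerate the formulas $\varphi(x;\bar y)$ as $\varphi_0,\varphi_1,\dots$. Suppose that $\tau_j\notin T^\infty$. Since $T^\infty$ is closed under the rule, there is $k_j$ such that
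\[\tau_{j+1}:=(\beta_{\varphi_j,k_j}\to\tau_j)\notin T^\infty.\]
No $\tau_j$ follows from $\DCTC$. So by compactness,
\[\DCTC\cup\{\neg\tau_0\}\cup\{\beta_{\varphi_j,k_j}:j\in\bN\}\]
has a model. This model is o-minimal, so $\tau_0\notin\Tom_{\cL}$. This proves (1).

If $T^{(\alpha)}=T^{(\alpha+1)}$ for some $\alpha<\wck$, then $\Tom_{\cL}=T^{(\alpha)}$ is hyperarithmetical, contradicting Theorem \ref{languages}. This proves (2). For (3), apply Theorem \ref{ultra} to $\Lambda=T^{(\alpha)}$.
\end{proof}

\begin{thebibliography}{RSW03}

\bibitem[BW40]{BW}
R. P. Boas and D. V. Widder, \emph{Functions with positive differences}, Duke Math. J. 7 (1940), 496--503.

\bibitem[DL84]{DL}
J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984), 213--238.

\bibitem[Dri98]{vdD}
L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

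\bibitem[DM96]{DM}
L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[For11]{For11}
A. Fornasiero, \emph{Expansions of the reals which do not define the natural numbers}, arXiv:1104.1699.

\bibitem[For13]{For13}
A. Fornasiero, \emph{Locally o-minimal structures and structures with locally o-minimal open core}, Ann. Pure Appl. Logic 164 (2013), 211--229.

\bibitem[Han74]{Han}
W. Hanf, \emph{Nonrecursive tilings of the plane. I}, J. Symbolic Logic 39 (1974), 283--285.

\bibitem[Har85]{Har}
D. Harel, \emph{Recurring dominoes: making the highly undecidable highly understandable}, Ann. Discrete Math. 24 (1985), 51--71.

\bibitem[Hie10]{Hie}
P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. 138 (2010), 2163--2168.

\bibitem[HP07]{HP}
E. Hrushovski and Y. Peterzil, \emph{A question of van den Dries and a theorem of Lipshitz and Robinson; not everything is standard}, J. Symbolic Logic 72 (2007), 119--122.

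\bibitem[HW21]{HW}
P. Hieronymi and E. Walsberg, \emph{A tetrachotomy for expansions of the real ordered additive group}, Selecta Math. (N.S.) 27 (2021); arXiv:1709.03150.

\bibitem[KPS86]{KPS}
J. F. Knight, A. Pillay and C. Steinhorn, \emph{Definable sets in ordered structures. II}, Trans. Amer. Math. Soc. 295 (1986), 593--605.

\bibitem[LS95]{LS}
M. C. Laskowski and C. Steinhorn, \emph{On o-minimal expansions of Archimedean ordered groups}, J. Symbolic Logic 60 (1995), 817--831.

\bibitem[Mei19]{Meir}
N. Meir, \emph{Pseudo-finite sets, pseudo-o-minimality}, arXiv:1908.01660.

\bibitem[Mos09]{Mos}
Y. N. Moschovakis, \emph{Descriptive set theory}, 2nd ed., Math. Surveys Monogr. 155, American Mathematical Society, 2009.

\bibitem[Ore56]{Orey}
S. Orey, \emph{On $\omega$-consistency and related properties}, J. Symbolic Logic 21 (1956), 246--252.

\bibitem[Ren14]{Ren}
A. Rennet, \emph{The non-axiomatizability of o-minimality}, J. Symbolic Logic 79 (2014), 54--59.

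\bibitem[RSW03]{RSW}
J.-P. Rolin, P. Speissegger and A. J. Wilkie, \emph{Quasianalytic Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc. 16 (2003), 751--777.

\bibitem[Sch14]{Sch}
H. Schoutens, \emph{O-minimalism}, J. Symbolic Logic 79 (2014), 355--409.

\bibitem[Sin14]{Sin}
P. Sinclair, \emph{Computable axiomatizability of elementary classes}, arXiv:1409.1608.

\bibitem[Spe61]{Spe}
C. Spector, \emph{Inductively defined sets of natural numbers}, in: Infinitistic Methods (Warsaw, 1959), Pergamon, 1961, 97--102.

\end{thebibliography}

\end{document}
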